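\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sig}{\sigma}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{A determinantal proof of the finiteness of compatibly split subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a scheme
$X$ of finite type over $k$, with absolute Frobenius morphism $F$. A
\emph{splitting} of $X$ is an $\ocal_X$-linear map
$\sig\colon F_*\ocal_X\to\ocal_X$ with $\sig(1)=1$. A closed subscheme with
ideal sheaf $\ical$ is \emph{compatibly split} if
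$\sig(F_*\ical)\subset\ical$. This note derives the theorem below, due to
Kumar--Mehta \cite{KM} and Schwede \cite{S}, from a computation of the rank
of the bilinear form $(a,b)\mapsto\sig(ab)$. The argument needs no
smoothness, duality, completion, test elements or induction on dimension.

\begin{theorem}\label{main}
For every splitting $\sig$ of $X$, the set of compatibly split closed
subschemes of $X$ is finite.
\end{theorem}

\section{Proof of Theorem 1.1}

We begin with a numerical test for compatibility. Let $R$ be a finitely
generated $k$-algebra with a splitting, that is, an additive map
$\sig\colon R\to R$ such that $\sig(a^pb)=a\sig(b)$ and $\sig(1)=1$. Call an
ideal $I$ \emph{compatible} if $\sig(I)\subset I$. Choose $e_1,\dots,e_N$
with $R=\sum_i R^pe_i$, for instance the monomials with all exponents $<p$
in a finite set of algebra generators, and put
\[
M=\bigl(\sig(e_ie_j)\bigr)_{1\le i,j\le N}.
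\]
For a prime ideal $P$, let $d(P)=\dim R/P$, and let $r(P)$ be the rank of
$M$ over the fraction field of $R/P$.

\begin{proposition}\label{rank}
Every prime $P$ of $R$ satisfies $r(P)\ge p^{d(P)}$, with equality if and
only if $P$ is compatible.
\end{proposition}

\begin{proof}
Let $K$ be the fraction field of $R/P$, denote images in $K$ by bars, and
put $d=d(P)$. Then $K$ is finite over a rational function field
$L=k(t_1,\dots,t_d)$. Since $[K^p:L^p]=[K:L]$, we have
$[K:K^p]=[L:L^p]=p^d$. Thus $F_*K$, which is $K$ with each scalar acting
through its $p$-th power, has dimension $p^d$. Consider the $K$-linear maps
\[
\mu\colon K^N\to K^N,\quad v\mapsto v\overline{M},
\qquad\qquad
\pi\colon K^N\to F_*K,\quad v\mapsto\textstyle\sum_i v_i^p\,\bar e_i .
\]
The map $\pi$ is onto, because $a/b=b^{-p}\cdot ab^{p-1}$. So $\ker\mu$ and
$\ker\pi$ have codimensions $r(P)$ and $p^d$, and it remains to compare
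these kernels.

Clearing denominators, we need only consider vectors $\bar c$ with
$c\in R^N$. Put $f=\sum_i c_i^pe_i$; every element of $R$ has this form. The
$j$-th entry of $cM$ is $\sig(fe_j)$, and these entries generate the ideal
$\sig(fR)$. Hence
\[
\bar c\in\ker\mu\iff\sig(fR)\subset P,
\qquad\qquad
\bar c\in\ker\pi\iff f\in P .
\]
As $f=\sig(f^p)\in\sig(fR)$, we get $\ker\mu\subset\ker\pi$. The opposite
inclusion says that $\sig(fR)\subset P$ for all $f\in P$, which means
exactly that $P$ is compatible.
\end{proof}

\refstepcounter{theorem}\label{pf}
\noindent({\bf\thetheorem}) {\bfseries\itshape Proof of Theorem 1.1}.
A closed subscheme is determined by its restrictions to a finite affine open
cover, and restriction preserves compatibility. So we may take $X=\Spec R$.

Let $J_d$ be the ideal generated by the minors of $M$ of size $p^d+1$ (zero
if there are none). A prime $Q$ contains $J_d$ if and only if
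$r(Q)\le p^d$. Let $P$ be a compatible prime and put $d=d(P)$. By
Proposition \ref{rank} we have $r(P)=p^d$, whereas
\[
r(Q)\ \ge\ p^{d(Q)}\ >\ p^d\qquad\text{for every prime } Q\subsetneq P .
\]
Therefore \emph{$P$ is a minimal prime of $J_d$}. Each of the ideals
$J_0,\dots,J_{\dim R}$ has finitely many minimal primes, so there are
finitely many compatible primes.

Finally, every compatible ideal $I\ne R$ is an intersection of compatible
primes, by the following standard argument (cf.\
\cite[Proposition 1.2.1]{BK}). If $f^p\in I$, then $f=\sig(f^p)\in I$. So
$I$ is radical, and is the intersection of its minimal primes. Given one of
them, $P$, choose $g\notin P$ lying in all the others. For $f\in P$ we have
$g^pf\in I$, so $g\sig(f)=\sig(g^pf)\in I\subset P$, and hence
$\sig(f)\in P$. Thus there are finitely many compatible ideals. \qed

\begin{remark}
(a) The proof also lists the compatible primes. By Proposition \ref{rank},
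those of dimension $d$ are exactly the minimal primes of $J_d$ of dimension
$d$. For example, let $p=2$ and $R=k[x,y]$, and let $\sig$ be the splitting
that kills $x$, $y$ and $xy$. The generators $1,x,y,xy$ give
$M=\operatorname{diag}(1,x,y,xy)$, so $J_0=(x,y)$, $J_1=(xy)$ and $J_2=0$.
The compatible primes are $(x,y)$, $(x)$, $(y)$ and $0$.

(b) The argument applies to any Noetherian scheme of characteristic $p$ on
which $F$ is finite. In that case define $d(P)$ by $p^{d(P)}=[K:K^p]$, so
that $p^{d(P)}\le N$. The inequality $d(Q)>d(P)$ for $Q\subsetneq P$ then
comes from Kunz's formula $d(Q)=d(P)+\dim R_P/QR_P$, which holds for primes
$Q\subset P$ in any $F$-finite Noetherian ring \cite{K}.
\end{remark}

\begin{remark}
The proofs in \cite{KM} and \cite[Theorem 5.8]{S} both rest on confining all
proper compatibly split subvarieties of an irreducible variety to one proper
closed subset. Schwede does this with test elements. Kumar and Mehta view
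$\sig$, by duality, as a section of $\omega^{1-p}$ on the smooth locus,
compute in a power series ring, and finish by induction on the dimension.
On a smooth variety, with the $e_i$ a local basis, their section has the
same zero set as $\det M$. Using minors of all sizes is what allows
(\ref{pf}) to treat all dimensions, and the singular points, at once. Local
versions of the theorem are due to Enescu--Hochster \cite{EH} and Sharp
\cite{Sh}. See also \cite{ST} for numerical bounds,
\cite[Corollary 4.20]{BB} for an extension to Cartier modules, and \cite{KS}
for a recursive algorithm that finds the compatible ideals.

The rank $r(P)$ is a known invariant: it is the first $F$-splitting number
of the pair $(R_P,\sig)$. Proposition \ref{rank} is an elementary matrix
version of facts about such numbers in Aberbach--Enescu
\cite[Section 3]{AE} and Blickle--Schwede--Tucker \cite[Section 3.1]{BST},
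and semicontinuity of splitting numbers was studied by Enescu--Yao
\cite{EY}. The contribution of this note is the deduction of finiteness
from the minors of $M$, which I have not seen elsewhere.
\end{remark}

\end{document}
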